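\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CQ{{\mathcal Q}}
\newcommand\HC{{\mathcal H}}
\newcommand\fp{{\mathfrak p}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\sys{{\operatorname{sys}\pi_1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[A short proof of logarithmic growth of systole]
{A short proof of the logarithmic growth of systole along
congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

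\begin{abstract}
M.~Katz, M.~Schaps and U.~Vishne proved that the principal congruence
covers~$X$ of a compact arithmetic surface satisfy
$\sys(X)\geq\frac43\log g(X)-c$.  We give a short proof, valid for
every quaternion order and every ideal, which uses no structure theory
of local orders.  The key observation is that raising the level by a
prime of norm~$q$ multiplies the index by at most~$q^3$, apart from
finitely many steps, at which the trivial bound~$q^4$ suffices.  The
proof applies equally to hyperbolic $3$-manifolds.  We also improve
the explicit constant, and obtain the bound with $c=0$ for principal
congruence Hurwitz surfaces without tables of systoles.
\end{abstract}

\maketitle
\tableofcontents

\section{Quaternion orders and systoles of congruence covers}

Quaternion algebras supply hyperbolic surfaces on which every closed
geodesic is long.  The {\em systole}~$\sys(X)$ is the infimum of the
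lengths of noncontractible loops in~$X$.  P.~Buser and
P.~Sarnak~\cite{BS} used algebras over~$\Q$ to produce surfaces of
unbounded genus~$g$ with systole at least $\frac43\log g-c$.  M.~Katz,
M.~Schaps and U.~Vishne~\cite{KSV} extended this to all cocompact
arithmetic Fuchsian groups, and S.~Makisumi~\cite{Ma} showed that the
factor~$\frac43$ is sharp for the norm one group of an order.  Our aim
is a simpler proof of the theorem of~\cite{KSV}.  We begin with the
notation needed to state it; see~\cite{MR} for background.

Let $F$ be $\R$ or $\C$, and put $f=[F:\R]$.  Let $K$ be a number field
of degree~$d$, densely embedded in~$F$, with ring of integers~$O_K$.
Let $D$ be a quaternion division algebra over~$K$ with
$D\otimes_KF\cong\M_2(F)$.  We assume that all the other Archimedean
places of~$K$ are real, so that there are $d-f$ of them, and that $D$
becomes Hamilton's algebra at each one.

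An {\em order} is a subring $\CQ\supseteq O_K$ of~$D$ which is finitely
generated as an $O_K$-module and spans~$D$ over~$K$.  The reduced
trace~$\Tr$ and the reduced norm~$\Nrd$ map $\CQ$ into~$O_K$.  The
elements of~$\CQ$ of reduced norm one form a cocompact lattice
$\CQ^1\subset\SL_2(F)$ \cite[Theorem~8.1.2]{MR}.  Ideals
$I\subseteq O_K$ are always nonzero, and $\N(I)=|O_K/I|$.

\begin{defn}
A {\em cocompact arithmetic subgroup} of $\SL_2(F)$ is a
subgroup~$\Gamma$ commensurable with some~$\CQ^1$.  Having fixed~$\CQ$,
we set
\[
\CQ^1(I)=\CQ^1\cap(1+I\CQ),\quad
\Gamma(I)=\Gamma\cap\CQ^1(I),\quad
X_I=\Gamma(I)\backslash\HC^{f+1},
\]
where $\HC^{f+1}$ is hyperbolic space.  The groups $\Gamma(I)$ are the
{\em principal congruence subgroups} of~$\Gamma$.
\end{defn}

If a surface $X_I$ has cone points, $g(X_I)$ means the genus of the
underlying surface, and $\log0=-\infty$.  The main theorem is the
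following.

\begin{thm}[{\cite[Theorem 1.5]{KSV}}]\label{main}
For each cocompact arithmetic subgroup $\Gamma\subset\SL_2(\R)$ there
is a constant~$c$ such that, for all ideals $I\subseteq O_K$,
\[
\sys(X_I)\geq\frac43\log g(X_I)-c.
\]
\end{thm}

In dimension three, the simplicial volume $\|X\|$ takes the place of
the genus.

\begin{thm}[{\cite[Theorem 1.8]{KSV}}]\label{klein}
For each torsion free cocompact arithmetic subgroup
$\Gamma\subset\SL_2(\C)$ there is a constant~$c$ such that, for all
ideals $I\subseteq O_K$,
\[
\sys(X_I)\geq\frac23\log\|X_I\|-c.
\]
\end{thm}

For the $(2,3,7)$ triangle group, no additive constant is needed.

\begin{thm}[{\cite[Theorem 1.10]{KSV}}]\label{hur}
Let $\Gamma=\CQ^1$, where $\CQ$ is the Hurwitz order of
Section~\ref{sec:hur}.  For every proper ideal~$I$, the surface $X_I$
has no cone points, and $\sys(X_I)\geq\frac43\log g(X_I)$.
\end{thm}

These results combine a lower bound for traces with an upper bound
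$[\Gamma:\Gamma(I)]\leq C\N(I)^3$.  The second is the harder one, since
$I$ may be divisible by high powers of primes at which $D$ ramifies or
$\CQ$ is not maximal.  In \cite[Section~4]{KSV} it is obtained by
completing at each prime and estimating the norm one group of
$\CQ/\fp^n\CQ$.  That calculation uses the structure of local division
algebras and maximal orders, the Wedderburn decomposition of
$\CQ/\fp\CQ$, the lifting of idempotents, and a count of dyadic squares.

Our proof of Theorems~\ref{main} and~\ref{klein} needs none of these
tools, nor a separate study of torsion.  We pass from level $\fp^n$ to
level $\fp^{n+1}$ and observe that only finitely many {\em pairs}
$(\fp,n)$ behave badly.  At such a pair any bound will do, so we never
have to find out what the order looks like at a bad prime.

\begin{rem}
The trace estimate is that of \cite[Theorem~2.3]{KSV}, and we keep the
idea of its proof, removing the coordinates.  A coordinate-free form of
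the trace congruence, as well as the matrix case of
equation~\eqref{key}, also appears in the work of J.~Katz and
D.~B.~McReynolds \cite[Sections 2, 3]{KM}.

Filtering a congruence group by powers of a prime is classical.  The
closest arguments in systolic geometry are those of P.~Murillo
\cite[Section~5]{Mu} for spin groups and of V.~Emery, I.~Kim and
P.~Murillo \cite[Section~4]{EKM} for $\operatorname{Sp}(n,1)$.  Their
index bounds concern ideals prime to a finite set of primes, and thus
leave out infinitely many levels.  Similarly, G.~Cosac and
C.~D\'oria~\cite{CD} recover the factor~$\frac43$ along a suitable
sequence of levels.  What we add is that, once the trace is divided by a
generator of its image, the filtration argument works at every prime
and for every order.
\end{rem}

Section~\ref{sec:trace} contains the trace estimate and
Section~\ref{sec:index} the index bound.  Theorems~\ref{main}
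and~\ref{klein} are deduced in Section~\ref{sec:proof}.  The remaining
sections are supplements: Section~\ref{sec:const} sharpens the
constant, and Section~\ref{sec:hur} treats Hurwitz surfaces.

\section{Trace estimate}\label{sec:trace}

For a prime $\fp$ of $O_K$, the localization $O_\fp$ is a discrete
valuation ring.  We write $v_\fp$ for its valuation, $\varpi$ for a
uniformizer, and $k$ for its residue field, of order $q=\N(\fp)$.  The
module $\CQ_\fp=O_\fp\CQ$ is free of rank~$4$.  An element of~$\CQ$ lies
in $I\CQ$ if and only if it lies in $\varpi^{v_\fp(I)}\CQ_\fp$ for
all~$\fp$.

Let $n\geq0$ and $x\in\CQ^1(\fp^n)$, and write $x=1+\varpi^nw$ with
$w\in\CQ_\fp$.  Since $\Nrd(1+z)=1+\Tr(z)+\Nrd(z)$ for all $z\in D$,
the condition $\Nrd(x)=1$ reads
\begin{equation}\label{key}
\Tr(w)+\varpi^n\Nrd(w)=0.
\end{equation}
Both of our estimates come from this equation.

\begin{prop}\label{trace}
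Let $1\neq x\in\CQ^1(I)$ and $t=\Tr(x)$.  Then $t-2$ is a nonzero element
of~$I^2$, and
\[
|t-2|^f\geq4^{f-d}\N(I)^2.
\]
\end{prop}

\begin{proof}
We have $2-t=\Nrd(1-x)\neq0$, as $D$ is a division algebra.  For each
prime~$\fp$, equation~\eqref{key} with $n=v_\fp(I)$ gives
$t-2=-\varpi^{2n}\Nrd(w)$.  Hence $t-2\in I^2$.  At each of the other
$d-f$ Archimedean places~$\sigma$, the element $x$ becomes a unit
quaternion, so $|\sigma(t)|\leq2$.  Therefore
\[
\N(I)^2\leq|\N_{K/\Q}(t-2)|\leq4^{d-f}|t-2|^f.\qedhere
\]
\end{proof}

The eigenvalues of~$x$ have absolute values $e^{\pm\ell_x/2}$, where
$\ell_x=\inf_z\operatorname{dist}(z,xz)$ is its translation length.
Thus
\begin{equation}\label{length}
|t-2|\leq e^{\ell_x/2}+3\leq4e^{\ell_x/2}.
\end{equation}

\begin{cor}\label{sysN}
For every ideal $I$, we have
$\sys(X_I)\geq\frac4f\log\bigl(2^{-d}\N(I)\bigr)$.
\end{cor}

\begin{proof}
We may assume that the right-hand side is positive.  By
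Proposition~\ref{trace} and~\eqref{length}, it is a lower bound
for~$\ell_x$ whenever $1\neq x\in\Gamma(I)$.  In particular $\Gamma(I)$
acts freely.  A noncontractible loop in~$X_I$ then lifts to a path from
some point $z$ to~$xz$ with $x\neq1$, and so has length at
least~$\ell_x$.
\end{proof}

\section{Congruence subgroups of $\CQ^1$, step by step}
\label{sec:index}

Choose generators $i,j$ of~$D$ with $i^2=a$, $j^2=b$ and $ji=-ij$,
where $a,b\in K^\times$.  After scaling we may assume $i,j\in\CQ$, so
that $a,b\in O_K$.  Fix an integer $m\geq1$ with
$m\CQ\subseteq O_K[i,j]$.

For a prime~$\fp$, the ideal $\Tr(\CQ_\fp)$ contains $\Tr(1)=2$.  It
therefore equals $\varpi^hO_\fp$ for some $h=h(\fp)$ with
$0\leq h\leq v_\fp(2)$.  Put
\[
\tau=\varpi^{-h}\Tr,\qquad
s_n(\fp)=[\CQ^1(\fp^n):\CQ^1(\fp^{n+1})].
\]

\begin{lemma}\label{step}
The indices $s_n(\fp)$ satisfy:
\begin{enumerate}
\item[(a)] $s_n(\fp)\leq q^4$ for all $n\geq0$;
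\item[(b)] $s_n(\fp)\leq q^3$ if $n>h$;
\item[(c)] $s_0(\fp)\leq q^3$ if $\fp\nmid2abm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two elements $1+\varpi^nw$ and $1+\varpi^nw'$ of $\CQ^1(\fp^n)$ lie in
the same coset of $\CQ^1(\fp^{n+1})$ exactly when $w$ and $w'$ have the
same class in
\[
V=\CQ_\fp/\varpi\CQ_\fp\cong k^4.
\]
So $s_n(\fp)$ is the number of classes that occur, which gives~(a).

The map $\tau\colon\CQ_\fp\to O_\fp$ is onto, and hence induces a
nonzero linear form on~$V$.  If $n>h$, then~\eqref{key} gives
$\tau(w)=-\varpi^{n-h}\Nrd(w)\equiv0\pmod\varpi$.  The classes that
occur thus lie in a hyperplane, which gives~(b).

In case (c), the elements $1,i,j,ij$ form a basis of $\CQ_\fp$, and
$s_0(\fp)$ is at most the number of solutions in $k^4$ of
\[
x_0^2-ax_1^2-b(x_2^2-ax_3^2)=1.
\]
The subsets $\{u^2\}$ and $\{b+av^2\}$ of~$k$ have $(q+1)/2$ elements
each, so $b=u^2-av^2$ for some $u,v\in k$.  The invertible substitution
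$y_0=ux_2+avx_3$, $y_1=vx_2+ux_3$ turns the equation into
\[
(x_0+y_0)(x_0-y_0)-a(x_1+y_1)(x_1-y_1)=1.
\]
As $2a\neq0$ in~$k$, the number of solutions is $|\SL_2(k)|=q^3-q$.
\end{proof}

\begin{cor}\label{index}
For every ideal $I$, we have $[\CQ^1:\CQ^1(I)]\leq C\N(I)^3$, where
$C=\N(4abm\,O_K)$.
\end{cor}

\begin{proof}
Since $\CQ^1(I)$ is the intersection of the groups
$\CQ^1(\fp^{v_\fp(I)})$,
\begin{equation}\label{prod}
[\CQ^1:\CQ^1(I)]\leq\prod_{\fp\mid I}\ \prod_{0\leq n<v_\fp(I)}s_n(\fp).
\end{equation}
By the lemma, a factor can exceed $\N(\fp)^3$ only if $\fp\mid2abm$ and
$n\leq h(\fp)$, and it is then at most $\N(\fp)^4$.  Each such prime
contributes at most $h(\fp)+1\leq v_\fp(4abm)$ of these factors.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Put $C'=C\,[\Gamma:\Gamma\cap\CQ^1]$.  Corollary~\ref{index} gives
$[\Gamma:\Gamma(I)]\leq C'\N(I)^3$.  By Corollary~\ref{sysN}, every
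ideal~$I$ therefore satisfies
\begin{equation}\label{final}
\sys(X_I)\geq\frac4{3f}\log\frac{[\Gamma:\Gamma(I)]}{8^dC'}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $f=1$.  Let $\nu$ be the area of $\Gamma\backslash\HC^2$.  With or
without cone points, the Gauss--Bonnet formula yields
\begin{equation}\label{GB}
4\pi(g(X_I)-1)\leq\operatorname{area}(X_I)\leq\nu\,[\Gamma:\Gamma(I)].
\end{equation}
Hence $g(X_I)\leq(1+\frac\nu{4\pi})[\Gamma:\Gamma(I)]$, and
\eqref{final} proves the theorem with
$c=\frac43\log\bigl(8^dC'(1+\frac\nu{4\pi})\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{klein}]
Here $f=2$, and $X=\Gamma\backslash\HC^3$ is a closed hyperbolic
manifold.  Its simplicial volume is positive, and is multiplied by the
degree in a finite cover~\cite{Gr}.  So
$\|X_I\|=[\Gamma:\Gamma(I)]\,\|X\|$, and \eqref{final} proves the
theorem with $c=\frac23\log(8^dC'\|X\|)$.
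\end{proof}

\section{The additive constant}\label{sec:const}

A second look at~\eqref{key} shows that each prime has at most one
exceptional step.

\begin{lemma}\label{sharp}
We have $s_h(\fp)\leq2q^3$, and $s_n(\fp)\leq q^3$ for $n\neq h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{step}(b), we may assume $n\leq h$.  Divide $V$ into the
$q^3$ parallel lines $\{w+r:r\in k\}$.  Along such a line,
\[
\Nrd(w+r)=r^2+\Tr(w)r+\Nrd(w).
\]
If $n=h$, the classes counted by $s_n(\fp)$ satisfy $\tau+\Nrd=0$,
by~\eqref{key}.  This is a monic quadratic equation in~$r$, so it has
at most two solutions on each line.  If $n<h$, they satisfy $\Nrd=0$.
In this case $k$ has characteristic~$2$ and $\Tr$ vanishes on~$V$, so
there is only one solution on each line.
\end{proof}

In particular $[\CQ^1:\CQ^1(\fp^n)]\leq2q^{3n}$ for every order and
every prime.  Bounds of this shape for reductions of $p$-adic analytic
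sets go back to J.-P.~Serre~\cite{Se} and J.~Oesterl\'e~\cite{Oe}.

To compare constants with~\cite{KSV}, we use the standard description
of an order which is maximal at~$\fp$ \cite[Sections 6.4, 6.5]{MR}.  If
$D$ splits at~$\fp$, then $V\cong\M_2(k)$, and $\Tr$ and $\Nrd$ reduce to
the trace and determinant.  If $D$ ramifies, then
$V=k'\oplus k'\epsilon$ with $[k':k]=2$, and $\Tr$ and $\Nrd$ reduce to
the trace and norm of the first coordinate.  In both cases $h=0$, and
$s_0(\fp)$ is at most $q^3-q$ or $(q+1)q^2$, respectively.  Thus
\eqref{prod} and Lemma~\ref{sharp} give
\begin{equation}\label{Lambda}
[\CQ^1:\CQ^1(I)]\leq\Lambda\N(I)^3,\qquad
\Lambda=\prod_{\fp\mid I}\Lambda_\fp,
\end{equation}
where
\[
\Lambda_\fp=\begin{cases}
1&\text{if $\CQ$ is maximal and $D$ splits at $\fp$,}\\
1+q^{-1}&\text{if $\CQ$ is maximal and $D$ ramifies at $\fp$,}\\
2&\text{if $\CQ$ is not maximal at $\fp$.}
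\end{cases}
\]
The constant $\lambda_{D,\CQ}$ of \cite[Corollary~4.6]{KSV} has an
additional factor $q^{v_\fp(2)}$ at each dyadic prime where $\CQ$ is not
maximal.  The next statement therefore contains
\cite[Theorems 6.1, 6.3]{KSV}.

\begin{thm}
Let $\Gamma=\CQ^1$, and let $\N(I)\to\infty$.  If $F=\R$, then
\[
\sys(X_I)\geq\frac43\log\frac{\pi\,g(X_I)}{2^{3d-5}\nu\Lambda}-o(1).
\]
If $F=\C$, and $I\subseteq I_0$ for a fixed ideal $I_0$ with
$\Gamma(I_0)$ torsion free, then
\[
\sys(X_I)\geq
\frac23\log\frac{\|X_I\|}{2^{3d-6}\|X_{I_0}\|\Lambda}-o(1).
\]
\end{thm}

\begin{proof}
For $\N(I)>2^d$ the group $\Gamma(I)$ acts freely.
Proposition~\ref{trace} and the first inequality in~\eqref{length} give
\[
\sys(X_I)\geq\frac4{3f}\log\bigl(8^{f-d}\N(I)^3\bigr)-o(1).
\]
For $f=1$ we have $4\pi g(X_I)\leq(1+o(1))\nu\Lambda\N(I)^3$, by
\eqref{GB} and~\eqref{Lambda}.  For $f=2$ we have
$\|X_I\|\leq\|X_{I_0}\|\Lambda\N(I)^3$, by~\eqref{Lambda}.  Substituting
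these bounds proves the theorem.
\end{proof}

\section{Hurwitz surfaces}\label{sec:hur}

Let $\eta=2\cos\frac{2\pi}7$ and $K=\Q(\eta)$, so that $d=3$, and let $D$
be the algebra with $a=b=\eta$.  The {\em Hurwitz order} is
\[
\CQ=\Z[\eta][i,j,j'],\qquad
j'=\tfrac12\bigl(1+\eta i+(1+\eta+\eta^2)j\bigr).
\]
We use the following classical facts, for which see N.~Elkies
\cite[p.~39]{El0}, \cite[Section~4.4]{El}, and also~\cite{KSV2}.  The
algebra $D$ splits at every finite prime, the order $\CQ$ is maximal,
and $\CQ^1/\{\pm1\}$ is the $(2,3,7)$ triangle group.  Thus $\Lambda=1$
and $\nu=\pi/21$.

Let $I$ be a proper ideal, and put $M=\N(I)$.  The primes $2,3,5,11$ are
inert in~$K$, and $7$ is totally ramified.  So either $M\geq13$, or
$I=2O_K$ and $M=8$, or $M=7$.  In~\cite{KSV} the surfaces of low genus
are checked against M.~Conder's classification and the systoles computed
by R.~Vogeler.  We use instead the fact that
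$2+\Tr(x)=\Nrd(1+x)$ is a nonzero algebraic integer for
$-1\neq x\in\CQ^1$.

\begin{lemma}\label{free}
Every $x\neq\pm1$ in $\CQ^1(I)$ is hyperbolic.
\end{lemma}

\begin{proof}
Otherwise all three conjugates of $t=\Tr(x)$ lie in $[-2,2]$.
Proposition~\ref{trace} and the inequality of arithmetic and geometric
means then give
\[
M^{2/3}+1\leq\N_{K/\Q}(2-t)^{1/3}+\N_{K/\Q}(2+t)^{1/3}\leq4.
\]
Hence $M^2\leq27$, whereas $M\geq7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hur}]
By Lemma~\ref{free}, the surface $X_I$ has no cone points, so its genus
is $g=1+\frac1{84}[\CQ^1:\pm\CQ^1(I)]$.  If $-1\in\CQ^1(I)$, then
$4\in I^2$ by Proposition~\ref{trace}, which forces $I=2O_K$.
Consequently \eqref{Lambda} gives
\[
g\leq1+\frac{M^3}{168}\quad\text{if }I\neq2O_K,\qquad
g\leq1+\frac{512}{84}<8\quad\text{if }I=2O_K.
\]
Let $x\neq\pm1$ be an element of $\CQ^1(I)$, with trace~$t$ and
translation length~$\ell$.  We must show that $e^{3\ell/4}\geq g$.

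If $M\geq13$, then Proposition~\ref{trace} and~\eqref{length} give
$e^{\ell/2}\geq M^2/16-3\geq M^2/25$.  Hence
\[
e^{3\ell/4}\geq\frac{M^3}{125}>1+\frac{M^3}{168}\geq g.
\]

If $I=2O_K$, then $-x\in\CQ^1(I)$ as well, so we may assume $t>2$.
Proposition~\ref{trace} gives $t\geq6$.  Hence $e^{\ell/2}>5$, and
$e^{3\ell/4}>5^{3/2}>8>g$.

If $M=7$, then $g\leq3$.  The number $t^2-4$ is a positive element
of~$I^2$, and its other two conjugates lie in $[-4,0]$.  Taking the norm
gives $t^2-4\geq49/16>3$, so that $e^\ell+e^{-\ell}=t^2-2>5$.  Hence
$e^\ell>9/2>3^{4/3}\geq g^{4/3}$.
\end{proof}

\end{document}
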